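\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\bV{\mathbb V}
\newcommand\bU{\mathbb U}
\newcommand\bS{\mathbb S}
\newcommand\bM{\mathbb M}
\newcommand\cS{\mathcal S}
\newcommand\cM{\mathcal M}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\fg{\mathfrak g}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Unstable isomonodromic deformations]{On the Instability of Isomonodromic Deformations with Zariski Dense Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Heu and Hurtubise asked whether a flat bundle on a Riemann surface can be made semistable by an isomonodromic deformation. We show that the answer is negative even when the monodromy is Zariski dense in $SL_N(\C)$. There are such examples in every genus $g\geq 2$ and every rank divisible by $(2g-1)2^g$, and they move in families of arbitrarily large dimension. Moreover, in a fixed genus, Zariski density puts no bound on the instability of the general deformation. The examples come from twisting a fixed local system at a moving point and taking cohomology.
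\end{abstract}

\maketitle

\section{Introduction}

A representation $\rho$ of the fundamental group of a closed surface is a topological object, but each complex structure on the surface turns it into a holomorphic vector bundle $E_\rho$ of degree zero. The relation between the two has been studied for a long time. Unitary representations give semistable bundles, by Narasimhan and Seshadri \cite{NS}. When poles are allowed, the search for a trivial bundle with given monodromy on the sphere is the Riemann--Hilbert problem, for which we refer to Bolibruch \cite{Bolibruch}. In higher genus, Esnault and Viehweg \cite{EV} showed that an irreducible representation of a punctured surface can be carried by a semistable bundle, if one is free to adjust the residues.

One can try to adjust the complex structure instead, that is, to deform isomonodromically. Heu \cite{Heu} proved that in genus $g\geq2$ an irreducible connection of rank two becomes stable after a general such deformation. Biswas, Heu and Hurtubise \cite[p.~123]{BHH} asked whether one always reaches a semistable bundle, and stated a positive answer for irreducible monodromy in any reductive group. Landesman and Litt \cite{LL} then found that this is false: on every curve of genus $g\geq 2$ there is an irreducible flat bundle whose isomonodromic deformations are never semistable. They also showed that, for irreducible monodromy, the answer is positive in rank less than $2\sqrt{g+1}$, and that in any rank the consecutive Harder--Narasimhan slopes of the general deformation differ by at most one. Recently Ramirez-Cote \cite{RC} obtained stability in rank less than $2\sqrt g$.

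The counterexample of \cite{LL} is Hodge theoretic. It is an irreducible summand of a local system obtained from the Kodaira--Parshin construction, and its monodromy group is not determined there. Local systems of this kind are of geometric origin, and so are countable in number. (Conformal blocks are another source of variations of Hodge structure defined on all curves at once; see Godfard \cite{Godfard}.) This leaves room for the hope that the question has a positive answer under the strongest hypothesis of irreducibility, namely that the monodromy be Zariski dense in $SL_N(\C)$. Failing that, one might hope that density at least bounds the instability.

We show that neither is true. For all $g\geq2$ and $r\geq1$, and for
$$N=(2g-1)\,2^g\,r,$$
we construct representations $\rho$ with Zariski dense image in $SL_N(\C)$ such that $E_\rho$ is unstable for \emph{every} complex structure (Theorem \ref{main}). They depend on $(2g-2)r^2+2$ parameters, and need not underlie a polarised variation of Hodge structure. The smallest have genus two and rank twelve. We also show that for each $g\geq 2$ and each integer $b\geq0$ there is a Zariski dense $\rho$, in some rank, such that $E_\rho$ contains a line bundle of degree $b$ for every complex structure (Theorem \ref{unbounded}).

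The idea is to start from an arbitrary local system $\bV$, to twist it so that it acquires monodromy $-1$ around a point $y$, and to take cohomology. As $y$ moves, this gives a new local system on the surface. The operation is topological, so it commutes with isomonodromic deformation, while a Riemann--Roch computation shows that its output is always unstable. It is an analogue for closed surfaces of the middle convolution of Katz \cite{Katz} and of the Long--Moody construction \cite{Long}. No twist of rank one is available, and we use a finite Heisenberg group instead. Such quotients of surface braid groups were used by Causin and Polizzi \cite{CP} and by Polizzi and Sabatino \cite{PS} to build Kodaira fibrations, and homology with Heisenberg coefficients was studied by Blanchet, Palmer and Shaukat \cite{BPS}. The degree computation is of the same kind as Atiyah's computation of signatures \cite{Atiyah}.

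Most of the work lies in determining the monodromy group. For finite coefficients, and genus large compared with their rank, there are big monodromy theorems of Landesman, Litt and Sawin \cite{LLS}. Our coefficients have rank at least $2^g$, and we argue differently: the freedom in the choice of $\bV$ puts explicit projectors into the Lie algebra of the monodromy group.

Section 2 constructs the twist and the convolution, and section 3 computes the underlying holomorphic bundles. Section 4 describes the monodromy along a simple loop, and section 5 deduces Zariski density. In section 6 we convolve a second time, to make the instability as large as we wish.

\section{A twist at a moving point; convolution}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with standard generators $a_i,b_i$ of its fundamental group. Let $\Delta\subset\Sigma\times\Sigma$ be the diagonal, let $C$ be its complement, and write $p(x,y)=x$, $q(x,y)=y$ for the projections. Put $H=H_1(\Sigma,\F_2)$, with intersection form $\omega$.

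Choose $Q\in GL_g(\F_2)$ with $\tr Q=\tr Q^{-1}=1$. For $g$ odd one can take the identity, and for $g$ even the direct sum of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and an identity matrix. Let $J$ act on $H$ by $Q$ on the span of the $a_i$, and by the transpose of $Q$ on the span of the $b_i$. Then $\lambda(u,v)=\omega(u,J^{-1}v)$ is a non-degenerate alternating form, and
\begin{equation}\label{traces}
\sum_i\lambda(a_i,b_i)=1,\qquad \sum_i\lambda(Ja_i,Jb_i)=1,\qquad \lambda(u,Jv)=\omega(u,v).
\end{equation}

Let
$$1\rightarrow\{\pm1\}\rightarrow G\rightarrow H\rightarrow 0$$
be a central extension with commutator pairing $(-1)^\lambda$. Concretely, after choosing a symplectic basis for $\lambda$, we take for $G$ the group of transformations of $S=(\C^2)^{\otimes g}$ generated by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acting in each factor. Every element of $G$ has order dividing four. Lifts of the elements of $H$ form a basis of $\End(S)$. Hence $S$ is irreducible, and under conjugation $\End(S)$ is a sum of characters of $H$.

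The following is of the same type as the constructions in \cite{CP,PS}. We give a proof which covers every genus.

\begin{lemma}\label{twist}
There is a homomorphism $\pi_1(C)\rightarrow G$ which sends a small loop around $\Delta$ to $-1$, and which is surjective on the fundamental group of each fibre $\Sigma\setminus y$ of $q$.
\end{lemma}

Consider the homomorphism $\pi_1(\Sigma\times\Sigma)\rightarrow H$ given by $(\gamma,\delta)\mapsto\gamma+J\delta$, and let $e\in H^2(\Sigma\times\Sigma,\F_2)$ be the pull-back of the class of the extension. The value of $e$ on a closed oriented surface is computed by lifting standard generators to $G$ and multiplying their commutators. By \eqref{traces}, $e$ takes the value $1$ on $\Sigma\times pt$ and on $pt\times\Sigma$, and the value $\omega(\gamma,\delta)$ on a torus $\gamma\times\delta$. These surfaces generate the second homology, so $e$ is Poincar\'e dual to $\Delta$, and it vanishes on $C$. Since $H^2(\pi_1(C),\F_2)$ injects into $H^2(C,\F_2)$, our homomorphism lifts to $G$ on $\pi_1(C)$. In a fibre $\Sigma\setminus y$, the loop around $y$ is $\prod[a_i,b_i]$, which maps to $-1$ by \eqref{traces}. The fundamental group of the fibre also maps onto $H$, and therefore onto $G$. This proves the lemma.

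\medskip

Let $\bS$ be the resulting local system on $C$, with stalk $S$. Given a local system $\bV$ of rank $r$ on $\Sigma$, we define local systems on $C$ and on $\Sigma$ by
\begin{equation}\label{convolution}
\bM=p^*\bV\otimes\bS,\qquad \widehat\bV=R^1q_*\bM,
\end{equation}
and call $\widehat\bV$ the {\it convolution} of $\bV$. It is a local system because $q:C\rightarrow\Sigma$ is a fibre bundle, and its stalk at $y$ is $H^1(\Sigma\setminus y,\bM)$. Since the monodromy around $y$ is $-1$, there is no cohomology on a punctured disc around $y$. Thus cohomology with and without compact supports agree, and both vanish in degrees $0$ and $2$. The Euler characteristic then shows that $\widehat\bV$ has rank
$$N=(2g-1)2^gr.$$

\section{The underlying bundles}

Now give $\Sigma$ a complex structure compatible with its orientation. Call the resulting Riemann surface $X$, and its canonical bundle $K$. Let $V$ and $E$ be the holomorphic bundles on $X$ associated to $\bV$ and $\widehat\bV$. Both have degree zero.

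Near a point of $\Delta$ use coordinates $(z,y)$, where $z=x-y$. Extend the flat bundle associated to $\bS$ to a bundle $\cS$ on $X\times X$, by taking $z^{1/2}$ times a multivalued flat frame as a local frame. This is Deligne's extension \cite{Deligne-ED}. In such a frame the connection is $d+\frac12\,dz/z$.

\begin{lemma}\label{chern}
One has $\ch(\cS)=2^g\exp(-\Delta/2)$. The restrictions of $\cS$ to the curves $X\times y$ and $x\times X$ are semistable of slope $-1/2$.
\end{lemma}

Indeed, choose a Hermitian metric on $\cO(\Delta)$, and let $s$ be the canonical section. Subtracting the scalar form $\frac12\partial\log|s|^2$ from the flat connection gives a smooth connection on $\cS$. Its curvature is scalar, and is $-\frac12$ times the curvature of $\cO(\Delta)$. This gives the Chern character and the slopes. On either of the two curves, pass to the finite branched cover which trivialises the monodromy. The pull-back of $\cS$ is then a sum of copies of a single line bundle, which gives semistability.

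\medskip

For any integer $j$, set
$$\cM_j=p^*V\otimes\cS(j\Delta),\qquad \cM_j'=\cM_j\otimes p^*K\otimes\cO(\Delta).$$
Covariant differentiation in the variable $x$ is a $q^{-1}\cO_X$-linear map $\cM_j\rightarrow\cM_j'$.

\begin{lemma}\label{derham}
For every $j$ there is an exact sequence of coherent sheaves on $X$
$$0\rightarrow q_*\cM_j\rightarrow q_*\cM_j'\rightarrow E\rightarrow R^1q_*\cM_j\rightarrow R^1q_*\cM_j'\rightarrow0.$$
\end{lemma}

Away from $\Delta$, the map $\cM_j\rightarrow\cM_j'$ is surjective with kernel $\bM\otimes q^{-1}\cO_X$. At a point of $\Delta$ it is given in local frames by the operator $z\partial_z+\frac12-j$, which is bijective on convergent power series. The two term complex $\cM_j\rightarrow\cM_j'$ is therefore a resolution of the extension by zero of $\bM\otimes q^{-1}\cO_X$. By the projection formula, its direct image under the proper map $q:X\times X\rightarrow X$ is $\widehat\bV\otimes\cO_X=E$, placed in degree one. The lemma is the long exact sequence of hypercohomology.

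\begin{proposition}\label{unstable}
For every $\bV$ and every $X$, the subsheaf $F=q_*\cM_0'/q_*\cM_0$ of $E$ satisfies
$$\deg F\geq 2^{g-2}(g-1)r.$$
In particular, $E$ is not semistable. If $r=1$, then equality holds and $F$ has rank $N/2$.
\end{proposition}

Write $\kappa=p^*c_1(K)$, so that $\kappa^2=0$ and $\kappa\cdot\Delta=-\Delta^2=2g-2$. The relative Todd class of $q$ is $\exp(-\kappa/2)$, and $\ch(\cM_0')=2^gr\exp(\kappa+\Delta/2)$. The Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{grr}
\deg q_*\cM_0'-\deg R^1q_*\cM_0'=2^gr\,\frac{(\kappa+\Delta)^2}{8}=2^{g-2}(g-1)r.
\end{equation}
It is thus enough to show that $\deg q_*\cM_0\leq0\leq\deg R^1q_*\cM_0'$.

Let $Z$ be a union of distinct curves $x_i\times X$. If there are enough of them, then $q_*\cM_0(-Z)=0$ and $R^1q_*\cM_0'(Z)=0$. The first vanishing makes $q_*\cM_0$ a subsheaf of the direct sum of the bundles $\cM_0|_{x_i\times X}$. By Lemma \ref{chern} this sum is semistable of slope $-1/2$, so $\deg q_*\cM_0\leq0$. The second vanishing makes $R^1q_*\cM_0'$ a quotient of the direct sum of the bundles $\cM_0'(Z)|_{x_i\times X}$. This sum is semistable of slope $1/2$, so $\deg R^1q_*\cM_0'\geq0$.

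If $r=1$, the restrictions of $\cM_0$ and $\cM_0'$ to $X\times y$ are semistable, of slopes $-\frac12$ and $2g-2+\frac12$. Hence $q_*\cM_0=R^1q_*\cM_0'=0$, and $F=q_*\cM_0'$ has rank $2^g(g-\frac12)=N/2$. This completes the proof.

\section{Monodromy along simple loops}

We return to topology. Fix $y\in\Sigma$, let $M$ be the restriction of $\bM$ to $\Sigma\setminus y$, and set $W=H^1(\Sigma\setminus y,M)$. In what follows, a {\it loop} is an oriented, piecewise smooth, non-separating simple closed curve through $y$. We write $\bV(\gamma)$ for the monodromy of $\bV$ along a loop $\gamma$, and $T_\gamma\in GL(W)$ for that of $\widehat\bV$. Throughout this section we assume:
\begin{equation}\label{noroots}
\text{for every loop }\gamma,\text{ no eigenvalue of }\bV(\gamma)\text{ is a root of unity.}
\end{equation}

It is convenient to view a class $\phi\in W$ as a local system of affine spaces modelled on $M$. The class vanishes on an open set exactly when this affine local system has a flat section there. Let $D$ be a small disc centred at $y$. The affine monodromy around $y$ has linear part $-1$, so there is a unique flat section $o$ over $D\setminus y$, which we use as an origin. Parallel transport identifies all the stalks of $M$ over $D\setminus y$ with one vector space $M_0$. The identification is defined only up to sign, but this does not affect subspaces of $M_0$.

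Let $\gamma$ be a loop, and let $A\simeq\gamma\times(-1,1)$ be a thin annular neighbourhood of it. The complement of $\gamma$ in $A$ consists of two annuli $A^\pm$, the {\it sides} of $\gamma$. We take $D\subset A$, with $\gamma$ meeting $D$ in two radii, and we place a base point on the outgoing radius. Let $\alpha^\pm$ be the closed path which follows $\gamma$ until it re-enters $D$, and then returns to the base point by passing $y$ on the side $A^\pm$. These two paths freely generate $\pi_1(A\setminus y)$, and they differ by a turn around $y$. With $o$ as origin, their affine monodromies therefore have the form
$$m\mapsto \mu m+u,\qquad m\mapsto-\mu m-u,$$
where $u=u(\phi)\in M_0$. The assignment $\phi\mapsto u$ identifies $H^1(A\setminus y,M)$ with $M_0$.

The linear part $\mu$ is the tensor product of $\bV(\gamma)$ with an element of $G$, so by \eqref{noroots} it has no eigenvalue $\pm1$. Hence $M$ has no cohomology on $A^\pm$, and $\phi$ has a unique flat section over each of $A^+$ and $A^-$. Measured from $o$, the values of these sections near $y$ are the fixed points of the two affine maps above:
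\begin{equation}\label{ell}
\ell_\gamma^+(\phi)=(1-\mu)^{-1}u,\qquad \ell_\gamma^-(\phi)=-(1+\mu)^{-1}u.
\end{equation}

Now cover $\Sigma\setminus y$ by $A\setminus y$ and $\Sigma\setminus\gamma$. Their intersection is $A^+\cup A^-$, so the Mayer--Vietoris sequence gives
\begin{equation}\label{split}
W=H^1(A\setminus y,M)\oplus H^1(\Sigma\setminus\gamma,M).
\end{equation}
Let $W_\gamma$ be the first summand, and $P_\gamma$ the projection onto it. Thus $W_\gamma$ consists of the classes which vanish on $\Sigma\setminus\gamma$, and it has dimension $2^gr$. The maps $\ell^\pm_\gamma$ satisfy $\ell^\pm_\gamma P_\gamma=\ell^\pm_\gamma$, and they restrict to isomorphisms $W_\gamma\rightarrow M_0$.

\begin{lemma}\label{fourth}
The monodromy $T_\gamma$ preserves the splitting \eqref{split}. Its fourth power is conjugate to $\bV(\gamma)^4\otimes 1_S$ on $W_\gamma$, and is the identity on $\ker P_\gamma$.
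\end{lemma}

The same covering serves for every position of $y$ on $\gamma$, so the splitting is preserved. The spaces $\Sigma\setminus\gamma$ form the constant family $(\Sigma\setminus\gamma)\times\gamma$. The monodromy on the second summand is therefore induced by the automorphism of the coefficients obtained by transport around the factor $\gamma$. During this transport the point $x$ stays fixed. So the automorphism is $1\otimes s'$ with $s'\in G$, and its fourth power is $1$.

The family of spaces $A\setminus y$ is trivialised by rotating the annulus together with $y$. The monodromy on the first summand is again induced by an automorphism of the coefficients. This time $x$ travels once around a curve parallel to $\gamma$, so the automorphism is $\bV(\gamma)\otimes s$ with $s\in G$. The identification of $H^1(A\setminus y,M)$ with $M_0$ commutes with automorphisms of the coefficients, and the lemma follows.

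\medskip

We next compare different loops. Say that $\gamma$ and $\delta$ {\it touch} if they meet only at $y$ and do not cross there. Each then has a {\it near} side, which contains the two ends of the other loop, and a {\it far} side. If $\phi\in W_\gamma$, then $\phi$ has a flat section over all of $\Sigma\setminus\gamma$. This set contains both the near side of $\gamma$ and the far side of $\delta$, and the section restricts to the unique flat section over each of them. Inside $D$, the far side of $\delta$ is contained in the near side of $\gamma$. Hence
\begin{equation}\label{touch}
\ell_\delta^{\rm far}=\pm\,\ell_\gamma^{\rm near}\quad\text{on }W_\gamma .
\end{equation}
In particular, $P_\delta$ is injective on $W_\gamma$.

We will use a finite collection $\cC$ of loops. It contains the $2g$ {\it standard} loops $a_i,b_i$, the images of the sides of the usual $4g$-gon. Their complement is a disc, and the four ends belonging to each handle are consecutive around $y$. Two standard loops $\gamma,\gamma'$ from different handles therefore touch. For each such pair we add one more loop $\delta$ to $\cC$, as follows. A regular neighbourhood of $\gamma\cup\gamma'$ is a pair of pants. One of its boundary curves runs along both $\gamma$ and $\gamma'$. This curve is homologous to $\pm\gamma\pm\gamma'$, and so is non-separating. We obtain $\delta$ by pulling it in to $y$, in one of the two corners between $\gamma$ and $\gamma'$. Then $\delta$ touches both $\gamma$ and $\gamma'$. These two loops lie on the same side of $\delta$, and the ends of $\delta$ lie on the side of $\gamma$ facing $\gamma'$ and on the side of $\gamma'$ facing $\gamma$. Since $g\geq2$, any two loops of $\cC$ are joined by a chain of touching pairs.

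\begin{proposition}\label{subspaces}
Let $W'\subset W$ be a subspace stable under $P_\gamma$ for all $\gamma\in\cC$.

a) The subspace $M_0'=\ell_\gamma^\pm(W')$ of $M_0$ is the same for both signs and for all standard loops $\gamma$. It is the stalk of a local subsystem of $M$.

b) If $M_0'=0$ then $W'=0$, and if $M_0'=M_0$ then $W'=W$.
\end{proposition}

For any $\gamma\in\cC$, the spaces $\ell^\pm_\gamma(W')=\ell^\pm_\gamma(P_\gamma W')$ have the same dimension as $P_\gamma W'$. If $\gamma,\delta\in\cC$ touch, then \eqref{touch} and the inclusion $P_\gamma W'\subset W'$ give $\ell_\gamma^{\rm near}(W')\subset\ell_\delta^{\rm far}(W')$. Exchanging $\gamma$ and $\delta$ shows that the dimensions agree, so that
\begin{equation}\label{equal}
\ell_\gamma^{\rm near}(W')=\ell_\delta^{\rm far}(W').
\end{equation}
Take standard loops $\gamma,\gamma'$ from different handles, with their auxiliary loop $\delta$. Let $O,O'$ be the images of $W'$ attached to the sides of $\gamma,\gamma'$ which face each other, and let $I,I'$ be those attached to the opposite sides. Applying \eqref{equal} to the pair $\gamma,\gamma'$ gives $O=I'$ and $O'=I$. Applying it to the pairs $\gamma,\delta$ and $\gamma',\delta$ gives $O=\ell_\delta^{\rm far}(W')=O'$. So the four subspaces coincide. Varying the pair $\gamma,\gamma'$ proves the first statement of a).

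For a standard loop, \eqref{ell} now shows that $M_0'$ is stable under
$$-(1+\mu)^{-1}(1-\mu)=1-2(1+\mu)^{-1},$$
and hence under $\mu$. The paths $\alpha^+$ of the $2g$ standard loops, together with the turn around $y$, generate $\pi_1(\Sigma\setminus y)$. This proves the second statement.

For b), suppose first that $M_0'=0$, and let $\phi\in W'$. Then $u(\phi)=0$ for each standard loop. The origin $o$ is thus fixed by a set of generators of $\pi_1(\Sigma\setminus y)$, and so $\phi=0$.

If $M_0'=M_0$, then $W'$ contains $W_\gamma$ for each standard loop, and we must show that these spaces span $W$. The $2g$ arcs $\gamma\setminus y$ are disjoint and closed in $\Sigma\setminus y$, and their complement is a disc. The exact sequence of cohomology with supports therefore shows that
$$\bigoplus_\gamma H^1_{\gamma\setminus y}(\Sigma\setminus y,M)\rightarrow W$$
is surjective. The image of the summand indexed by $\gamma$ vanishes on $\Sigma\setminus\gamma$, and so lies in $W_\gamma$. This proves the proposition.

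\section{Zariski density}

Call a local system $\bV$ of rank $r$ {\it admissible} if it satisfies the following two conditions.
\begin{itemize}
\item Its monodromy is irreducible on every subgroup of finite index of $\pi_1(\Sigma)$.
\item If $t_1,\dots,t_r$ are the eigenvalues of $\bV(\gamma)$ for a loop $\gamma$, then $\prod t_i^{n_i}\neq1$ for all integers $n_i$ with $\sum n_i\neq0$.
\end{itemize}
The second condition implies \eqref{noroots}. Loops are non-zero in homology, so any local system acquires the second property after tensoring with a rank one local system chosen outside a countable union of proper subvarieties. The first condition is unaffected by this. It holds when the monodromy is Zariski dense in $GL_r(\C)$, and such monodromy exists because $\pi_1(\Sigma)$ maps onto a free group of rank two.

Thus there are admissible local systems of every rank. Admissibility is a countable intersection of Zariski open conditions, so a very general deformation of an admissible local system is admissible. Recall that the irreducible local systems of rank $r$ form a manifold of dimension $(2g-2)r^2+2$; see \cite{Goldman}.

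We need the classification of representations admitting an element with only two eigenvalues; see Serre \cite[\S3]{Serre}, Deligne \cite[1.3.9]{Deligne-Sh} and Pink \cite[\S4]{Pink}. It reads as follows. Let $\mathfrak s\subset\mathfrak{sl}(W)$ be a complex simple Lie algebra acting irreducibly, and let $h\in\mathfrak s$ be semisimple with exactly two eigenvalues on $W$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\mathfrak s=\mathfrak{sl}(W)$.
\item[(ii)] $\mathfrak s=\mathfrak{sl}(U)$ and $W=\Lambda^kU$, where $2\leq k\leq\frac12\dim U$, and the eigenspaces of $h$ on $U$ are a line and a hyperplane.
\item[(iii)] $\mathfrak s$ is symplectic or orthogonal, $W$ is a standard, spin or half-spin representation, and the two eigenspaces of $h$ on $W$ have equal dimensions.
\end{enumerate}

\begin{proposition}\label{dense}
a) If $\bV$ is admissible, the monodromy of $\widehat\bV$ is Zariski dense in $GL(W)$.

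b) Let $\bV_1,\bV_2$ be admissible, and suppose that $\widehat\bV_1\simeq\widehat\bV_2\otimes\epsilon$ for some local system $\epsilon$ of rank one. Then $\bV_1\simeq\bV_2\otimes\eta$ for some $\eta$ of rank one with $\eta^2=1$.
\end{proposition}

Let $\fg$ be the Lie algebra of the Zariski closure of the monodromy group. We first show that $P_\gamma\in\fg$ for every loop. The closure contains the semisimple part of $T_\gamma^4$. The algebraic group generated by this semisimple element is the diagonal group defined by the multiplicative relations among its eigenvalues. By Lemma \ref{fourth}, these eigenvalues are the $t_i^4$ on $W_\gamma$, and $1$ on $\ker P_\gamma$. By admissibility, every relation has total degree zero in the eigenvalues on $W_\gamma$. The group therefore contains $tP_\gamma+(1-P_\gamma)$ for all $t\in\C^*$, and so $P_\gamma\in\fg$.

Next, $M$ is irreducible. Indeed, the kernel of $\pi_1(\Sigma\setminus y)\rightarrow G$ acts trivially on $S$, and irreducibly on the stalk of $\bV$. An invariant subspace of $M_0$ is thus the tensor product of that stalk with a subspace of $S$. By Lemma \ref{twist} this subspace is $G$-invariant, so it is $0$ or $S$. Proposition \ref{subspaces} now shows that the $P_\gamma$, $\gamma\in\cC$, act irreducibly on $W$.

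It follows that $\fg$ is reductive with scalar centre, and the centre is non-zero because $\tr P_\gamma\neq0$. Write
$$\fg=\C\oplus\fg_1\oplus\dots\oplus\fg_m,\qquad W=W_1\otimes\dots\otimes W_m,$$
with $\fg_i$ simple and acting faithfully and irreducibly on $W_i$. A semisimple element with non-zero components in two of the $\fg_i$ has at least three eigenvalues. So each $P_\gamma$ is a projector acting on a single tensor factor. If $P_\gamma$ and $P_\delta$ act on different factors, then $P_\delta$ is not injective on the image of $P_\gamma$. By \eqref{touch}, this cannot happen when $\gamma$ and $\delta$ touch. All the $P_\gamma$, $\gamma\in\cC$, therefore act on the same factor, and irreducibility gives $m=1$.

We apply the classification to $\fg_1$ and the trace-free parts of the $P_\gamma$. The rank of $P_\gamma$ is $N/(2g-1)<N/2$, which excludes (iii). In case (ii), the smaller eigenspace $W_\gamma$ has the form $v_\gamma\wedge\Lambda^{k-1}U$ for a non-zero vector $v_\gamma\in U$. Since $k\geq2$, any two subspaces of this form have non-zero intersection. To exclude (ii), it is therefore enough to show that
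\begin{equation}\label{transverse}
W_{a_1}\cap W_{b_1}=0.
\end{equation}
A class in this intersection has one flat section over $\Sigma\setminus a_1$ and another over $\Sigma\setminus b_1$. Their difference is a flat section of $M$ over $\Sigma\setminus(a_1\cup b_1)$. This set is connected, and it contains a side of $a_2$, over which $M$ has no non-zero flat section. So the two sections agree. They define a flat section over $\Sigma\setminus y$, and the class is zero. We are thus in case (i), and $\fg=\mathfrak{gl}(W)$. This proves a).

For b), note that for both convolutions $T_\gamma^4$ has the eigenvalue $1$ with multiplicity greater than $N/2$. This forces $\epsilon(\gamma)^4=1$. The given isomorphism of stalks then intertwines the operators $T_\gamma^4$, and hence their spectral projectors $P_\gamma$. The local system $\bV_1\oplus\bV_2$ satisfies \eqref{noroots}, so we can apply Proposition \ref{subspaces} to the graph of this isomorphism. We obtain a local subsystem of $(\bV_1\oplus\bV_2)\otimes\bS$ on $\Sigma\setminus y$, of rank $2^gr$, which projects onto both summands. Thus $\bV_1\otimes\bS\simeq\bV_2\otimes\bS$ on $\Sigma\setminus y$. As $\End(S)$ is a sum of characters of $H$, one has $\Hom(\bV_1,\bV_2\otimes\eta)\neq0$ for one of these characters $\eta$. Both local systems are irreducible, and b) follows.

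\medskip

Since $H_1(\Sigma,\mathbb Z)$ is free, we can tensor $\widehat\bV$ with a local system of rank one so as to make its determinant trivial. This tensors $E$ with a line bundle of degree zero. Combining Propositions \ref{unstable} and \ref{dense}, we have:

\begin{theorem}\label{main}
Let $g\geq2$, $r\geq1$ and $N=(2g-1)2^gr$. Each admissible local system $\bV$ of rank $r$ gives a representation $\rho:\pi_1(\Sigma)\rightarrow SL_N(\C)$ with the following properties.

a) The image of $\rho$ is Zariski dense.

b) For every complex structure on $\Sigma$, the bundle $E_\rho$ has a subsheaf of degree at least $2^{g-2}(g-1)r$. Thus no isomonodromic deformation of $E_\rho$ is semistable.

c) The conjugacy class of $\rho$ determines $\bV$ up to at most $2^{2g}$ possibilities. These representations therefore depend on $(2g-2)r^2+2$ parameters.
\end{theorem}

For $g=2$ and $r=1$, this is a four-parameter family of representations in $SL_{12}(\C)$, whose bundles always have a subsheaf of rank six and degree one.

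Suppose that $r=1$ and $|\bV(a_1)|\neq1$. By Lemma \ref{fourth}, the eigenvalues of $\rho(a_1)$ then have exactly two absolute values, and these occur with different multiplicities. The spectrum is not invariant under $t\mapsto1/\bar t$, so $\rho$ preserves no non-degenerate Hermitian form. Such a $\rho$ does not underlie a polarised complex variation of Hodge structure, for any complex structure on $\Sigma$.

\section{Unbounded instability}

For $r=1$, the subsheaf $F$ has slope $(g-1)/(4g-2)$, which is less than $1/4$. We can do much better by convolving a local system whose bundle is already very unstable. We keep the notation of section 3, and now make use of the freedom to choose $j$ in Lemma \ref{derham}.

\begin{proposition}\label{transfer}
Let $b\geq0$ be an integer. Suppose that $V$ contains a line bundle $L_0$ of degree $d\geq2g(b+g)^2$ as a subsheaf. Then every line bundle $L$ of degree $b$ on $X$ admits a non-zero map to $E$.
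\end{proposition}

Put $j=b+g$ and $t=j-\frac12$, and consider the subsheaf
$$\cB=p^*L_0\otimes\cS(j\Delta)\otimes q^*L^{-1}\ \subset\ \cM_j\otimes q^*L^{-1}.$$
Let $f_1,f_2$ be the classes of the fibres of $p$ and $q$. The Todd class of $X\times X$ is $\exp(-(g-1)(f_1+f_2))$. By Lemma \ref{chern} and Riemann--Roch, $\chi(\cB)=2^g\xi^2/2$, where
$$\xi=(d-g+1)f_1-(b+g-1)f_2+t\Delta .$$
Using $f_1\cdot f_2=f_i\cdot\Delta=1$ and $\Delta^2=2-2g$, we find
$$\frac{\xi^2}2=\frac{d-g+1}{2}-t(b+g-1)-t^2(g-1)>\frac{d-g+1}2-gt^2>0.$$
On each curve $X\times y$, the bundle $\cB^*\otimes K_{X\times X}$ is semistable of slope $2g-2-d-t<0$. It has no sections, so $H^2(\cB)=0$ by Serre duality. It follows that $H^0(\cB)\neq0$, and so
$$h=h^0(X\times X,\cM_j\otimes q^*L^{-1})>0.$$

Multiplication by one-forms in the variable $x$ gives a bilinear map
$$H^0(X,K)\times H^0(\cM_j\otimes q^*L^{-1})\rightarrow H^0(\cM_j'\otimes q^*L^{-1})$$
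without zero divisors. The kernel of the associated linear map meets the cone of decomposable tensors only at the origin, and this cone has dimension $g+h-1$. Hence
$$h^0(\cM_j'\otimes q^*L^{-1})\geq h+g-1>h.$$
On the other hand, Lemma \ref{derham} gives an exact sequence
$$0\rightarrow H^0(\cM_j\otimes q^*L^{-1})\rightarrow H^0(\cM_j'\otimes q^*L^{-1})\rightarrow H^0(X,E\otimes L^{-1}).$$
The last space is therefore non-zero, as claimed.

\begin{theorem}\label{unbounded}
Let $g\geq2$ and $b\geq0$ be integers. There are an integer $N$ and a representation $\rho:\pi_1(\Sigma)\rightarrow SL_N(\C)$ with Zariski dense image such that, for every complex structure on $\Sigma$, every line bundle of degree $b$ is a subsheaf of $E_\rho$.
\end{theorem}

Start with the convolution of an admissible local system of rank one. Call it $\bU$, write $2k=(2g-1)2^g$ for its rank, and put $n=2g(b+g)^2$. The $n$-th powers of decomposable vectors span an irreducible representation of $GL_{2k}(\C)$ inside ${\rm Sym}^n(\Lambda^k\C^{2k})$. Let $\bU_n$ be the local system associated to $\bU$ by this representation. By Proposition \ref{dense} the monodromy of $\bU$ is Zariski dense in the connected group $GL_{2k}(\C)$, so $\bU_n$ is irreducible on every subgroup of finite index. Tensoring $\bU_n$ with a suitable local system of rank one therefore gives an admissible local system $\bV$. None of these choices involves a complex structure.

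Now choose any complex structure. By Proposition \ref{unstable}, the bundle of $\bU$ has a subsheaf $F$ of rank $k$ and degree at least one. Then $(\det F)^n$ is a subsheaf of the bundle of $\bU_n$, so $V$ contains a line bundle of degree at least $n$. By Proposition \ref{transfer}, every line bundle of degree $b$ is a subsheaf of the bundle of $\widehat\bV$. By Proposition \ref{dense}, the monodromy of $\widehat\bV$ is Zariski dense in the general linear group. Normalising the determinant as before gives $\rho$, and proves the theorem.

\medskip

For an analytically general complex structure, the consecutive Harder--Narasimhan slopes of an irreducible flat bundle differ by at most one \cite[Theorem 1.3.4]{LL}. For the representation of Theorem \ref{unbounded}, the largest slope is at least $b$ and the smallest is negative. Its general isomonodromic deformation therefore has at least $b+2$ Harder--Narasimhan factors. So in a fixed genus, Zariski density bounds neither the slopes nor the length of the filtration.

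\end{document}
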